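\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath, amsthm, amssymb, mathrsfs, enumerate}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\TT}{\mathscr{T}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\JJ}{\mathbf{J}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\sep}{\mathrm{sep}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title{The torsion in the cohomology of arbitrary wild fibers}
\author{Claude}
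\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a fibration over a complete discrete valuation ring with algebraically closed residue field of characteristic $p$. Under a freeness assumption, Zimmermann identified the torsion in $H^1(X,\OO_X)$ with the cohomology $H^1(G,R')$ of the ring of integers in a certain Galois extension. We prove that the torsion is always isomorphic to a group of this form, for a suitable elementary abelian $p$-extension, and we determine exactly which modules occur. For regular $X$, we describe the torsion canonically by the splitting fields of the generic fiber. In terms of this description, Zimmermann's formula holds for all torsors under an abelian variety if and only if the latter has ordinary semi-stable reduction.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Wild fibers are the source of the correction terms in the canonical bundle formula for elliptic surfaces in positive characteristic. Their study is local on the base. So let $R$ be a complete discrete valuation ring with maximal ideal $\mm$, field of fractions $K$ and algebraically closed residue field $k$ of characteristic $p>0$, and put $S=\Spec(R)$. A \emph{fibration} is a proper morphism $f\colon X\to S$ with $X$ normal and integral and $f_\ast\OO_X=\OO_S$. It is an \emph{abelian fibration} if $X$ is regular and $X_K$ is a torsor under an abelian variety. The closed fiber is \emph{wild} if the torsion submodule $\TT(X)$ of $H^1(X,\OO_X)$ is non-zero. In this article, we determine the structure of $\TT(X)$.

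Our starting point is the main theorem of Zimmermann \cite{Zim}, Theorem~2.4. Let $M/K$ be the largest extension for which the normalized base change $X'\to X$ is \'etale, as introduced by Mitsui \cite{Mit}, with Galois group $G$ and ring of integers $R'$. \emph{If $H^1(X',\OO_{X'})$ is free, then $\TT(X)=H^1(G,R')$.} Zimmermann verifies the assumption for elliptic fibrations whose Jacobian has ordinary good or multiplicative reduction, and for good reduction in any dimension provided that $X_K(M)\neq\varnothing$. In the two elliptic cases, he obtains the elementary divisors from Sen's theorem on cyclic extensions \cite{Sen}. For general elliptic fibrations, the length of $\TT(X)$ was expressed through normal bundles by Raynaud, see \cite{BT}, Section~2, and \cite{KU}. In arbitrary dimension, Gabber and Lodh \cite{GL} give criteria for $\TT(X)$ to vanish, extending those of \cite{Ray}.

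In Section~\ref{Sec:Basics}, we embed $\TT(X)$ into the Galois cohomology of the ring of integers $R^{\sep}$ of a separable closure of $K$. This leads to a classification in Section~\ref{Sec:Class}. Let $e\le\infty$ be the valuation of $p$ in $R$ and $\varphi$ be Euler's function. To a partition $\lambda=(\lambda_1\ge\dots\ge\lambda_n\ge1)$, possibly empty, we attach the module
\[
\TT_\lambda=\bigoplus_{j=1}^{n}\ \bigoplus_{l=0}^{\varphi(p^j)-1}R/\mm^{\lfloor(\lambda_j+l)/\varphi(p^j)\rfloor}
\]
of length $\lambda_1+\dots+\lambda_n$.

\begin{thm*}
(See \ref{Thm:Class}) For every fibration $X$, there is an elementary abelian $p$-extension of $K$, with group $G$ and ring of integers $R'$, such that $\TT(X)\simeq H^1(G,R')$ and $|G|$ divides the index of $X_K$. The modules occurring as $\TT(X)$ are exactly the $\TT_\lambda$ with $\lambda_1\le e$, and each of them occurs for an abelian fibration.
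\end{thm*}

For example, $R/\mm^2$ never occurs if $p$ is odd. In mixed characteristic, the length of $\TT(X)$ is at most the valuation of the index, and this bound is attained. If the index is prime to $p$, we recover the vanishing theorem of Gabber and Lodh in our setting.

The extension in this theorem is not canonical. Section~\ref{Sec:Split} provides a canonical description, again without a freeness assumption. We call a finite extension $L/K$ a \emph{splitting field} if $X_K(L)\ne\varnothing$, and write $G_K$ for the absolute Galois group.

\begin{thm*}
(See \ref{Thm:Split}) If $X$ is regular, then $\TT(X)$ is canonically the group of those classes in $H^1(G_K,R^{\sep})$ that vanish over every splitting field, and $M$ is the intersection of all splitting fields.
\end{thm*}

This defines a module $\TT(Y)$ and a field $M$ for every torsor $Y$ under an abelian variety, without reference to a model. In Section~\ref{Sec:Red}, we find the exact range of Zimmermann's formula. Semi-stable reduction is called \emph{ordinary} if its abelian part is ordinary or zero.

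\begin{thm*}
(See \ref{Thm:Range}) Let $A$ be an abelian variety over $K$. If $A$ has ordinary semi-stable reduction, then $H^1(X',\OO_{X'})$ is free for every abelian fibration whose generic fiber is a torsor under $A$. In all other cases, there is a torsor $Y$ under $A$ with $M=K$ and $\TT(Y)\neq0$.
\end{thm*}

To read the last sentence as a statement on abelian fibrations, one needs a regular proper model of $Y$. It exists if $\dim A\le2$ by \cite{CP}, and if $A$ has good reduction by \cite{LLR}, Proposition~8.1. We do not address its existence in general. The final section explains how to read off the partition from the closed fiber.

\section{Basics and reduction to Galois cohomology}\label{Sec:Basics}

The first subsection fixes the notation and contains two lemmas on elements that are close to their conjugates. In the second one, we relate such elements to the torsion.

\subsection{Galois cohomology of the integers}

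Fix a uniformizer $\pi$ of $R$ and an algebraic closure $\bar K$, with valuation ring $\bar R$ and valuation $v$ normalized by $v(\pi)=1$. Finite extensions $L/K$ are taken inside $\bar K$. They are totally ramified, and $R_L$ denotes their ring of integers. In any valued field, $a\sim b$ means that $a/b-1$ has positive valuation. By Lang's theorem, $K$ is a $C_1$-field. Hence $G_K=\Aut(\bar K/K)$ has cohomological dimension at most one, and tori over $K$ have no higher cohomology, cf.\ \cite{SeLF}, Chapter~X, \S7.

Since $K^{\sep}$ is dense in $\bar K$ and has trivial Galois cohomology, we have
\[
H_K:=H^1(G_K,R^{\sep})=(\bar K/\bar R)^{G_K}\big/(K/R).
\]
For a finite extension $L$, let $H_{L/K}$ be the kernel of $H_K\to H_L$. It consists of the classes represented by an element of $L$. If $L/K$ is Galois, then $H_{L/K}=H^1(\Gal(L/K),R_L)$.

The following observation is in the spirit of Ax \cite{Ax}.

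\begin{lem}\label{Lem:Ax}
Let $F$ be a complete discretely valued field of residue characteristic $p$, and let $b\neq0$ be algebraic over $F$. If $b'\sim b$ for all conjugates $b'$ of $b$, then $b^q\sim g$ for some $g\in F$ and some power $q$ of $p$.
\end{lem}
\begin{proof}
Let $d$ be the degree of $b$ and $q$ the largest power of $p$ dividing $d$. Then $\binom dq$ is prime to $p$. So the $q$-th elementary symmetric function in the roots of the minimal polynomial is $\sim\binom dq b^q$.
\end{proof}

The constant in the next lemma is Le Borgne's optimal constant in the Ax--Sen--Tate theorem \cite{LB}. We include a proof of the form that we need.

\begin{lem}\label{Lem:LB}
Assume $e<\infty$. If $a\in\bar K^\times$ satisfies $v(\sigma(a)/a-1)>e/(p-1)$ for all $\sigma\in G_K$, then $v(a)\in\ZZ$.
\end{lem}
\begin{proof}
Take a finite Galois extension $L/K$ containing $a$, with group $G$, and $y\in L$ of trace one. The elements $c_\sigma=\log(\sigma(a)/a)$ form an additive cocycle and have valuation greater than $e/(p-1)$. Thus the coefficients of
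\[
b(T)=\sum_{\tau\in G}\tau(y)\exp(c_\tau T)\in L[[T]]
\]
tend to zero, $b(0)=1$, and $\sigma(b(t))=\exp(-c_\sigma t)\,b(t)$ for $t\in R$. For $t$ outside finitely many residue classes, $v(b(t))$ is the least valuation of a coefficient of $b$. As $k$ is infinite, we can arrange this for both $t$ and $t+1$. Then $a\,b(t+1)/b(t)$ is $G$-invariant and has valuation $v(a)$.
\end{proof}

\subsection{Approximating constants}

Let $X$ be a fibration. The field $K$ is algebraically closed in $K(X)$, and in characteristic $p$ we have $K^{1/p}=K(\pi^{1/p})$. So $X_K$ is geometrically integral. We identify $X(\bar K)$ with $X(\bar R)$ and denote the field of definition of a point $x$ by $K(x)$. The \emph{index} of $X_K$ is the greatest common divisor of the degrees $[K(x):K]$.

For $a\in\bar K$ and $r\in\QQ$, we say that $X$ \emph{approximates $a$ to order $r$} if there are an open covering $X=\bigcup U_i$ and functions $h_i\in\Gamma(U_{i,K},\OO_X)$ such that
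\[
v(h_i(x)-a)\ge r\qquad\text{for all }x\in U_i(\bar R).
\]
Since $h_i(\sigma x)=\sigma(h_i(x))$, this implies $v(\sigma(a)-a)\ge r$ for all $\sigma\in G_K$. The elements approximated to order $0$ define an $R$-module $P(X)$ with $K/R\subset P(X)\subset(\bar K/\bar R)^{G_K}$.

\begin{prop}\label{Prop:Embed}
Evaluation at any point of $X(\bar R)$ is an isomorphism from $H^0(X,\OO_X\otimes_RK/R)$ to $P(X)$, which is independent of the point. It identifies $\TT(X)$ with $P(X)/(K/R)\subset H_K$.
\end{prop}
\begin{proof}
The sequence $0\to\OO_X\to\OO_X[1/\pi]\to\OO_X\otimes K/R\to0$ shows that $\TT(X)$ is the quotient of $H^0(X,\OO_X\otimes K/R)$ by $K/R$. So it suffices to prove the first statement.

A section of $\OO_X\otimes K/R$ defines a function $X(\bar R)\to\bar K/\bar R$, and we claim that it is constant. By the reduced fiber theorem (\cite{Epp}, see also \cite{Stacks}, Tag~09IL), there is a finite extension $L/K$ such that the normalization $\tilde X$ of $X\otimes R_L$ has generically reduced closed fiber. This fiber is reduced because $\tilde X$ is normal, and it is connected. So its global functions are constant, whence $H^1(\tilde X,\OO_{\tilde X})$ is torsion-free and $H^0(\tilde X,\OO_{\tilde X}\otimes_R K/R)=L/R_L$. Every $\bar R$-point of $X$ lifts to an $\bar R$-point of $\tilde X$ over $R_L$, and the claim follows.

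Next, a function $h$ on the generic fiber of an open subset $U\subset X$ is regular on $U$ as soon as its values on $U(\bar R)$ are integral. Indeed, otherwise it has a pole along a component of $U_k$. At a general closed point of this component, $1/h$ is regular and vanishes, and this point lifts to $U(\bar R)$ by flatness. It follows that evaluation is injective. It also follows that functions $h_i$ approximating some $a$ to order $0$ glue to a section of $\OO_X\otimes K/R$. So the image is $P(X)$.
\end{proof}

\section{Classification of the torsion modules}\label{Sec:Class}

In this section, we prove:

\begin{thm}\label{Thm:Class}
\leavevmode
\begin{enumerate}[(i)]
\item For every fibration $X$, there is a partition $\lambda=(\lambda_1,\dots,\lambda_n)$ such that $\lambda_1\le e$, the index of $X_K$ is divisible by $p^n$, and $\TT(X)\simeq\TT_\lambda$.
\item For every partition $\lambda=(\lambda_1,\dots,\lambda_n)$ with $\lambda_1\le e$, there are a Galois extension $K'/K$ with group $G\simeq(\ZZ/p\ZZ)^n$ and an abelian fibration $X$ with generic fiber of index $p^n$ such that
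\[
\TT(X)\simeq H^1(G,R_{K'})\simeq\TT_\lambda.
\]
\end{enumerate}
\end{thm}

\subsection{Pole orders}

A non-zero element $a\in\bar K/\bar R$ has a well-defined \emph{pole order} $-v(a)>0$. For an $R$-module $P$ between $K/R$ and $\bar K/\bar R$, let $\Sigma(P)$ be the set of non-integral pole orders of its elements. For a partition $\lambda$, put
\[
\Sigma_\lambda=\{\,c/p^j\mid 1\le j\le n,\ c\text{ is one of the first $\lambda_j$ positive integers prime to }p\,\}.
\]
If $e<\infty$, exactly $e$ positive integers prime to $p$ are at most $pe/(p-1)$, and none of them equals this bound. As in \cite{Sen}, the module structure can be read off from valuations.

\begin{lem}\label{Lem:Poles}
If $P/(K/R)$ has finite length, then $\Sigma(P)$ is finite. If $\Sigma(P)=\Sigma_\lambda$, then $P/(K/R)\simeq\TT_\lambda$.
\end{lem}
\begin{proof}
An element of pole order $s\notin\ZZ$ is not congruent modulo $K/R$ to an element of smaller pole order. So the filtration of $P/(K/R)$ by pole order jumps at every $s\in\Sigma(P)$, which proves the first claim.

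Now let $\Sigma(P)=\Sigma_\lambda$. For each class $\gamma\in\QQ/\ZZ$ meeting $\Sigma(P)$, choose $a_\gamma\in P$ whose pole order $s_\gamma\in\gamma$ is maximal. Then $Ra_\gamma\simeq R/\mm^{\lceil s_\gamma\rceil}$, and $\lceil s_\gamma\rceil$ is the number of elements of $\Sigma(P)$ in $\gamma$. The sum of $K/R$ and the $Ra_\gamma$ is direct, because different summands have different pole orders. This sum is $P$: as $\bar R$ has residue field $k$, we can lower the pole order of any non-zero element of $P$ by subtracting an element of one summand, and the process terminates.

Finally, the first $\lambda_j$ integers prime to $p$ run cyclically through the $\varphi(p^j)$ invertible classes modulo $p^j$. So these classes are met $\lfloor(\lambda_j+l)/\varphi(p^j)\rfloor$ times, where $0\le l<\varphi(p^j)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Class} (i)]
Let $m$ be the index of $X_K$ and $\Sigma=\Sigma(P(X))$. This set is finite by Proposition~\ref{Prop:Embed} and Lemma~\ref{Lem:Poles}. For rational $r>0$, put
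\[
V(r)=\{\,v(a)\mid a\in\bar K^\times,\ X\text{ approximates $a$ to order }v(a)+r\,\}.
\]
This set shrinks as $r$ grows, and it contains $\ZZ$. It is closed under addition, since approximations can be multiplied. As $\QQ/\ZZ$ is torsion, $V(r)$ is a group.

Let $a$ and $h_i$ be as in the definition of $V(r)$. Every $x\in X(\bar R)$ lies in some $U_i(\bar R)$, and then $v(a)=v(h_i(x))$ belongs to the value group of $K(x)$. So $mV(r)\subset\ZZ$. Moreover, $v(\sigma(a)/a-1)\ge r$ for all $\sigma$. Hence $V(r)\subset\ZZ[1/p]$ by Lemma~\ref{Lem:Ax}, and $V(r)=\ZZ$ for $r>e/(p-1)$ by Lemma~\ref{Lem:LB}. (Denominators that are powers of $p$ appear in a similar way in \cite{GL}, Section~3.)

By definition, a non-integral $s>0$ lies in $\Sigma$ if and only if $-s\in V(s)$. So every element of $\Sigma$ has the form $c/p^j$ with $j\ge1$, $p\nmid c$ and $p^j\mid m$, it is at most $e/(p-1)$, and
\begin{equation}\label{Eq:Sigma}
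c/p^j\in\Sigma\iff p^{-j}\in V(c/p^j).
\end{equation}
For fixed $j$, the right-hand side persists when $c$ decreases. The numerators that occur are therefore the first $\lambda_j$ positive integers prime to $p$, for some $\lambda_j\ge0$. The bound $c/p\le e/(p-1)$ gives $\lambda_1\le e$.

If $0<r\le e/(p-1)$ and $v(\varepsilon)\ge r$, then $v((1+\varepsilon)^p-1)\ge\min(pr,e+r)=pr$. Raising approximations to the $p$-th power thus gives $pV(r)\subset V(pr)$. Applying this to $r=c/p^{j+1}\in\Sigma$, we obtain $c/p^j\in\Sigma$ from \eqref{Eq:Sigma}. Hence $\lambda_j\ge\lambda_{j+1}$. So $\lambda$ is a partition with $\Sigma=\Sigma_\lambda$, and Lemma~\ref{Lem:Poles} applies.
\end{proof}

\subsection{Realizing the partitions}

Let $F_c\subset H^1(K,\ZZ/p\ZZ)$ be the subgroup of characters with ramification break at most $c$. For $c$ prime to $p$ with $0<c<pe/(p-1)$, there is a natural isomorphism
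\begin{equation}\label{Eq:AS}
F_c/F_{c-1}\simeq\mm^{-c}/\mm^{-c+1}.
\end{equation}
This is classical, by Artin--Schreier theory or by Kummer theory over $K(\zeta_p)$, cf.\ \cite{SeCFT}, \S4. In particular, this quotient is infinite.

\begin{proof}[Proof of Theorem~\ref{Thm:Class} (ii)]
For the empty partition, any abelian scheme will do. Otherwise, let $c_j$ be the $\lambda_j$-th positive integer prime to $p$, so that $c_n\le\dots\le c_1<pe/(p-1)$. Choose $\chi_j\in F_{c_j}$ such that the $\chi_j$ with the same value $c_j=c$ are linearly independent modulo $F_{c-1}$. Let $K_j/K$ be the extension of degree $p^j$ cut out by $\chi_1,\dots,\chi_j$, and put $P_j=(K_j/R_{K_j})^{G_K}$. We claim that
\begin{equation}\label{Eq:Step}
\Sigma(P_j)=\Sigma(P_{j-1})\cup\{\,c/p^j\mid 0<c\le c_j,\ p\nmid c\,\}.
\end{equation}

Let $v_j=p^jv$, and let $\varpi$ be a uniformizer of $K_j$. The smallest break of $K_j/K$ is $c_j$ in the upper numbering, hence also in the lower one, and $\chi_j$ has this break. So $v_j(\tau(\varpi)/\varpi-1)\ge c_j$ for all $\tau\in\Gal(K_j/K)$, with equality if $\chi_j(\tau)\ne0$. For $a\in K_j$, it follows that
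\[
v_j(\tau(a)-a)\ge v_j(a)+c_j,
\]
with equality if $\chi_j(\tau)\neq0$ and $p\nmid v_j(a)$. In particular, all elements with $v_j\ge-c_j$ have their class in $P_j$. This gives the inclusion ``$\supset$''.

Conversely, let $a$ represent an element of $P_j$. Write $a=a_0+b$ with $a_0\in K_{j-1}$ and $b\in\sum_{l=1}^{p-1}K_{j-1}\varpi^l$. If $b\ne0$, then $p\nmid v_j(b)$. For a generator $\sigma$ of $\Gal(K_j/K_{j-1})$, the element $\sigma(b)-b=\sigma(a)-a$ is integral, so $v_j(b)\ge-c_j$. Thus the class of $b$ lies in $P_j$, and consequently that of $a_0$ lies in $P_{j-1}$. As $v(a)=\min(v(a_0),v(b))$, this proves \eqref{Eq:Step}.

For $K'=K_n$, Lemma~\ref{Lem:Poles} now gives $H^1(G,R_{K'})=P_n/(K/R)\simeq\TT_\lambda$.

The fibration is constructed as in \cite{KU}, Example~8.1, and \cite{Zim}, Example~1.3. Let $E$ be the base change along $W(k)\to R$ of the canonical lift of an ordinary elliptic curve. It contains $\ZZ/p\ZZ$ as a closed subgroup scheme, so $G$ acts freely on $E^n$ by translations. Let $X$ be the quotient of $E^n\otimes R_{K'}$ by the diagonal action. The quotient map is \'etale, so $X$ is an abelian fibration. As $H^1(E^n\otimes R_{K'},\OO)$ is free, the Hochschild--Serre sequence yields $\TT(X)\simeq H^1(G,R_{K'})$, see \cite{Zim}, Proposition~1.2. Finite \'etale coverings split over every $R_L$, so the splitting fields of $X_K$ are the extensions of $K'$. Hence the index is $p^n$.
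\end{proof}

\section{Splitting fields and maximal \'etale covers}\label{Sec:Split}

For a proper, geometrically integral $K$-scheme $Y$, we define
\[
\TT(Y)=\bigcap_LH_{L/K}\subset H_K,\qquad M(Y)=\bigcap_LL,
\]
where $L$ runs through the finite extensions with $Y(L)\neq\varnothing$. This family is stable under conjugation and has a separable member, so $M(Y)/K$ is finite and Galois. Clearly $H_{M(Y)/K}\subset\TT(Y)$.

\begin{thm}\label{Thm:Split}
Let $f\colon X\to S$ be a fibration with $X$ regular. Then $\TT(X)=\TT(X_K)$ inside $H_K$. Moreover, $M(X_K)$ is the largest extension of $K$ for which the normalized base change of $X$ is \'etale over $X$.
\end{thm}

The idea of testing on curves with high tangency to a divisor is borrowed from the Key Lemma of Kerz and Schmidt \cite{KS}.

\begin{proof}
If $a$ is approximated to order $0$ and $x\in X(L)$, then $a\equiv h_i(x)\in L$ modulo $\bar R$ for some $i$. Hence $\TT(X)\subset\TT(X_K)$.

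Conversely, let $a\in K^{\sep}$ be $G_K$-invariant modulo $\bar R$, and assume that $a\in K(x)+\bar R$ for all $x\in X(\bar K)$. Let $L/K$ be a finite Galois extension containing $a$ and $\rho\colon\tilde X\to X$ be the normalization of $X\otimes R_L$. Denote the function fields by $F\subset\tilde F$.

\emph{Step 1: Reduction to codimension one.} The sheaf $\mathscr Q=\rho_\ast\OO_{\tilde X}/\OO_X$ is reflexive. Indeed, at a point of codimension at most two, $\rho_\ast\OO_{\tilde X}$ is free by the Auslander--Buchsbaum formula and $1$ is part of a basis. At all other points, $\rho_\ast\OO_{\tilde X}$ has depth at least two and $\OO_X$ has depth at least three, so $\mathscr Q$ has depth at least two.

If the class of $a$ in $\tilde F/F$ is a section of $\mathscr Q$, then locally $a-h\in\rho_\ast\OO_{\tilde X}$ for some $h\in F$. Such an $h$ is regular on the generic fiber by normality, so $X$ approximates $a$ to order $0$, as desired. By reflexivity, it suffices to work at the generic point of a component $D$ of $X_k$. Let $\tilde D$ be a prime divisor above $D$, with valuation $w$ normalized by $w(\pi)=1$. The group $\Gal(L/K)$ permutes these divisors transitively and fixes $a$ modulo $R_L$. So we only need $h\in F$ with $w(a-h)\ge0$.

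\emph{Step 2: A best approximation.} Suppose that there is no such $h$. Choose $h\in F$ such that $b=a-h$ has maximal valuation $w(b)<0$. The conjugates of $b$ over the completion of $F$ differ from $b$ by elements of $R_L$. By Lemma~\ref{Lem:Ax} and density, we have
\[
b^q=g(1+\varepsilon),\qquad g\in F,\quad w(\varepsilon)>0,
\]
for a power $q$ of $p$, which we choose minimal. The maximality of $w(b)$ forces $q>1$. By the minimality of $q$, there is no $g_1\in F$ with $g\sim g_1^p$. Write $g=us^n$ with a unit $u$ and a uniformizer $s$ of $\OO_{X,D}$. Then either $p\nmid n$, or the residue $\bar u\in k(D)$ is not a $p$-th power, that is, $d\bar u\ne0$.

Fix $l\ge1$ with $w(\varepsilon)\ge1/l$ and $w(b)\le-1/l$. Let $z\in D$ be a general closed point. At $z$, the divisor $D$ is regular with equation $s$, the function $u$ is a unit, $\pi$ is a unit times a power of $s$, and $h\in\OO_{X,z}[1/\pi]$. Moreover, $\varepsilon^l/\pi$ is regular at some point $\tilde z\in\tilde D$ above $z$.

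Let $x$ be a closed point of $X_K$ specializing to $z$. By going-down, it lifts to a point $\tilde x$ specializing to $\tilde z$. We embed the residue field of $\tilde x$ into $\bar K$ over $L$. Then $v(\varepsilon(\tilde x))\ge1/l$ and $v(g(x))=w(g)$, so $b(\tilde x)=a-h(x)$ has valuation $w(b)\le-1/l$. By assumption, $b(\tilde x)$ is congruent modulo $\bar R$ to some $y\in K(x)$. Therefore
\begin{equation}\label{Eq:Power}
v\big(g(x)/y^q-1\big)\ge1/l\qquad\text{for some }y\in K(x).
\end{equation}

\emph{Step 3: Choosing the point.} Complete $s$ to a regular system of parameters $s,t_1,\dots,t_d$ at $z$. If $p\nmid n$, let $x$ be the generic point of the curve $t_1=\dots=t_d=0$. Then $s$ is a uniformizer of $K(x)$, and $g(x)$ has order $n$ in this field. This contradicts \eqref{Eq:Power}.

If $p\mid n$, then $d\bar u$ does not vanish at the general point $z$. So we may take $t_1=u/u_0-1$, where $u_0\in R$ is the Teichm\"uller representative of $u(z)$, a $p$-th power. Let $x$ be the generic point of the curve
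\[
s=t_1^{2l},\qquad t_2=\dots=t_d=0.
\]
Now $t_1$ is a uniformizer of $K(x)$, and $v(t_1^2)\le1/l$. By \eqref{Eq:Power}, the element $1+t_1$ is a $p$-th power modulo $t_1^2$. This is impossible, as the $p$-th power of a principal unit is congruent to $1$ modulo $t_1^2$. Hence $\TT(X)=\TT(X_K)$.

For the last statement, note that an extension inducing an \'etale covering of $X$ is contained in every splitting field, see \cite{Zim}, Proposition~2.1. On the other hand, the covering $X_{M(X_K)}\to X_K$ splits completely over every closed point. So it extends to an \'etale covering over the normalization of each curve in $X$ that meets $X_K$. By \cite{KS}, Proposition~4.1, a covering with this property extends to an \'etale covering of the regular scheme $X$.
\end{proof}

\section{Application to the reduction types}\label{Sec:Red}

We now decide for which abelian varieties the field $M(Y)$ accounts for all of the torsion.

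\begin{thm}\label{Thm:Range}
For an abelian variety $A$ over $K$, the following are equivalent:
\begin{enumerate}[(i)]
\item $A$ has ordinary semi-stable reduction.
\item For every torsor $Y$ under $A$, we have $\TT(Y_M)=0$ over the field $M=M(Y)$.
\item For every torsor $Y$ under $A$, we have $\TT(Y)=H^1(\Gal(M/K),R_M)$, where $M=M(Y)$.
\end{enumerate}
If they fail, there is a torsor $Y$ with $M(Y)=K$ and $\TT(Y)\neq0$.
\end{thm}

If $X$ is an abelian fibration with generic fiber $Y$, then its normalized base change $X'$ to $M$ is regular. So by Theorem~\ref{Thm:Split}, the vanishing in (ii) means that $H^1(X',\OO_{X'})$ is free.

Restriction maps $\TT(Y)$ to $\TT(Y_M)$ with kernel $H_{M/K}$, so (ii) implies (iii). After some preparation, we show that (i) implies (ii). It then remains to construct the torsor of the last sentence whenever (i) fails.

\subsection{The formal group}

Let $g=\dim A$. Choose a finite Galois extension $K_0/K$, with group $\Gamma$ and ring of integers $R_0$, over which $A$ is semi-stable. Let $\mathcal A$ be the identity component of the N\'eron model over $R_0$. It carries a semilinear action of $\Gamma$, and $\mathcal A_k$ is an extension of an abelian variety $B$ by a torus. Let $\hat{\mathcal A}$ be the formal group of $\mathcal A$. For $L\supset K_0$, write $U(L)\subset A(L)$ for its group of points, the kernel of $\mathcal A(R_L)\to\mathcal A(k)$. The generic fiber of the finite flat group scheme $\hat{\mathcal A}[p^n]$ descends to a subgroup scheme $C_n\subset A$.

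For a torsor $Y$ under $A$, put
\[
U=U(K^{\sep}),\qquad Q=A(K^{\sep})/U,\qquad\Theta=Y(K^{\sep})/U.
\]
Then $\Theta$ is a torsor under the Galois module $Q$. Separable points are dense for the valuation topology and $U(\bar K)$ is open, so we may replace $K^{\sep}$ by $\bar K$ in the definitions of $Q$ and $\Theta$. In particular, if $Y(L)\ne\varnothing$, then $G_L$ fixes a point of $\Theta$.

By Raynaud's uniformization (see \cite{BL}), $A(K^{\sep})=E(K^{\sep})/\Lambda$. Here $\Lambda$ is a lattice, and $E$ is an extension of an abelian scheme by a split torus $T$ over $R_0$ which has the same $\pi$-adic completion as $\mathcal A$. This gives a $G_K$-equivariant exact sequence
\begin{equation}\label{Eq:Q}
0\longrightarrow\mathcal A(k)\longrightarrow Q\longrightarrow(X_\ast(T)\otimes\QQ)/\Lambda\longrightarrow0,
\end{equation}
and $Q$ is generated by $\mathcal A(k)$ and the image of $T(K^{\sep})$. The group $G_{K_0}$ acts trivially on $\mathcal A(k)$, and for $t\in(K^{\sep})^\times$ the residue of $\sigma(t)/t$ is a root of unity. Therefore
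\begin{equation}\label{Eq:Tame}
\sigma(x)-x\text{ has finite order prime to }p\qquad(x\in Q,\ \sigma\in G_{K_0}).
\end{equation}

\subsection{The case of ordinary semi-stable reduction}

We need extensions of large degree that kill nothing in $H_K$.

\begin{lem}\label{Lem:Harmless}
Let $q>2$ be a power of $p$ and $L=K(\varpi)$, where $\varpi^q+\pi\varpi+\pi=0$. Then $L/K$ is separable of degree $q$, and $H_{L/K}=0$.
\end{lem}
\begin{proof}
The polynomial is Eisenstein, and its derivative at $\varpi$ has valuation $1$. The element $y=-1/\varpi$ has trace $1$. If $a\in L$ is invariant modulo $\bar R$, then $a-\Tr(ay)=\sum_\sigma\sigma(y)(a-\sigma(a))$ has valuation at least $-1/q$, where $\sigma$ runs through the embeddings of $L$. So if $H_{L/K}\neq0$, then $1/\varpi$ is invariant modulo $\bar R$. This means $v(\sigma(\varpi)-\varpi)\ge2/q$ for all $\sigma$. Summing over $\sigma\neq\mathrm{id}$ gives $1\ge2(q-1)/q$, a contradiction.
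\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Range}, (i) $\Rightarrow$ (ii)]
Since $Y$ and $Y_M$ have the same splitting fields, we may assume $M=K$. We take $K_0=K$. The class $\alpha\in H^1(K,A)$ of $Y$ has $p$-power order. Indeed, if a prime $\ell\neq p$ divided its order, then every splitting field would have degree divisible by $\ell$ and thus contain $K(\pi^{1/\ell})$.

Let $Q'\subset Q$ be the prime-to-$p$ torsion. By \eqref{Eq:Tame}, the image of $\alpha$ in $H^1(K,Q/Q')$ is a homomorphism on $G_K$. It vanishes on $G_L$ for every splitting field $L$, and these subgroups generate $G_K$ because $M=K$. So the image of $\alpha$ in $H^1(K,Q)$ comes from $H^1(K,Q')$. Having $p$-power order, it is zero. Hence $\alpha$ comes from $H^1(K,U)$.

The reduction being ordinary, we have $\hat{\mathcal A}\simeq\hat{\mathbb G}_m^g$. So $U$ is a product of $g$ copies of the principal units of $R^{\sep}$. By Hilbert's Theorem~90, a cocycle with values in the principal units has the form $\sigma(a)/a$, and $v(a)\in\ZZ[1/p]$ by Lemma~\ref{Lem:Ax}. Take $L$ as in Lemma~\ref{Lem:Harmless} with $qv(a)\in\ZZ$. Then $a\sim b$ for some $b\in L$, and on $G_L$ the cocycle is the coboundary of the principal unit $a/b$. So for large $q$, the field $L$ splits $Y$, and $\TT(Y)\subset H_{L/K}=0$.
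\end{proof}

\subsection{Two criteria}

For the converse, we need criteria for $\TT(Y)\ne0$ and for $M(Y)=K$. Call a finite extension $L/K$ \emph{small} if it is separable and its different satisfies $v(\mathfrak D_{L/K})<2$.

\begin{lem}\label{Lem:Small}
If $Y$ has no small splitting field, then $\TT(Y)\neq0$.
\end{lem}
\begin{proof}
The element $\pi^{-1/p}$ is invariant modulo $\bar R$, since $v(\zeta-1)\ge1/(p-1)$ whenever $\zeta^p=1$. Its class in $H_K$ is non-zero. We show that it lies in $H_{L/K}$ if $L$ is not small.

Let $d=[L:K]$, and expand $\pi=\sum_{j\ge d}a_j\varpi^j$ in a uniformizer of $L$ with Teichm\"uller coefficients. The module $\Omega^1_{R_L/R}$ is the quotient of $R_L$ by $\sum ja_j\varpi^{j-1}$. The terms with $p\mid j$ have valuation at least $2-1/d$. So if $a_j\neq0$ for some $j<2d$ prime to $p$, then $L$ is small. Otherwise, $y=\sum_{j<2d}a_j^{1/p}\varpi^{j/p}$ lies in $L$ and satisfies $y^p\equiv\pi$ modulo $\pi^2$. Then $z=y/\pi^{1/p}$ satisfies $(z-1)^p\equiv z^p-1\equiv0$ modulo $\pi$. Hence $v(z-1)\ge1/p$, that is, $y^{-1}\equiv\pi^{-1/p}$ modulo $\bar R$.
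\end{proof}

The second criterion adapts the vanishing theorem of Coates and Greenberg \cite{CG} for formal groups over deeply ramified fields.

\begin{lem}\label{Lem:Fixed}
The field $M(Y)$ is contained in the field of definition of every point of $\Theta$.
\end{lem}
\begin{proof}
Passing to the field of definition, we may assume that the point is fixed by $G_K$, and must show $M(Y)=K$. Then $Y$ is given by a cocycle $\xi\colon G=\Gal(L/K)\to U(L)$ for a finite Galois extension $L\supset K_0$. Let $U_s$ be the subgroup of points of $\hat{\mathcal A}$ whose coordinates have valuation at least $s$. Choose $r>0$ such that $\xi$ takes values in $U_r$.

There is a finite extension $K_1/K$, linearly disjoint from $L$, and an integral element $y$ of $L_1=LK_1$ whose trace $c\in K_1$ has valuation $\delta\le r/4$. In characteristic $p$, take $K_1=K^{1/p^n}$ with $n$ large, and the $p^n$-th root of an element of $R_L$ with non-zero trace. In characteristic zero, there is a $\ZZ_p$-extension $K_\infty$ linearly disjoint from $L$, because $H^1(K,\ZZ/p\ZZ)$ is infinite and $H^2(K,\ZZ/p\ZZ)=0$. By \cite{Tate}, \S3.2, Proposition~9, the traces of the integers of $LK_\infty$ contain the maximal ideal of $K_\infty$. So a finite layer of $K_\infty$ will do.

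We work over $L_1$, with $G=\Gal(L_1/K_1)$. Let $\mathfrak a_s\subset R_{L_1}$ be the ideal of elements of valuation at least $s$. Then $U_s/U_{2s}=\Lie(\mathcal A)\otimes_{R_0}\mathfrak a_s/\mathfrak a_{2s}$, compatibly with $G$. If $\xi$ takes values in $U_s$ with $s\ge r$, then
\[
z=c^{-1}\sum_{\tau\in G}\tau(y)\,\xi_\tau\in\Lie(\mathcal A)\otimes\mathfrak a_{s-\delta}/\mathfrak a_{2s-2\delta}
\]
satisfies $z-\sigma(z)=\xi_\sigma$. Modifying $\xi$ by the coboundary of a lift of $z$ to $U_{s-\delta}$, we obtain a cocycle with values in $U_{2s-2\delta}\subset U_{3s/2}$. We iterate this. As $L_1$ is complete, $\xi$ is a coboundary in $U(L_1)$. So both $L$ and $K_1$ split $Y$, and $M(Y)\subset L\cap K_1=K$.
\end{proof}

\subsection{The case of potentially ordinary reduction}

Here the torsor will be built from a prescribed Galois group, using the following standard argument on embedding problems.

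\begin{lem}\label{Lem:Embedding}
Let $W$ be a $\Gamma$-module of finite $p$-power order. Then $G_K\to\Gamma$ lifts to a surjection $G_K\to W\rtimes\Gamma$.
\end{lem}
\begin{proof}
Let $W_0\subset W$ be a simple submodule. We first check that $H^1(K,W_0)$ is infinite. Wild inertia acts trivially on $W_0$, so the action factors through $\mu_d=\Gal(K(\pi^{1/d})/K)$ for some $d$ prime to $p$, and
\[
H^1(K,W_0)=\big(H^1(K(\pi^{1/d}),\ZZ/p\ZZ)\otimes W_0\big)^{\mu_d}.
\]
The characters of $\mu_d$ occurring in $k\otimes W_0$ are permuted by the $p$-th power map. So one of them is $\zeta\mapsto\zeta^c$ with $1\le c\le d$ and $p\nmid c$. By \eqref{Eq:AS}, the non-zero $k$-vector space $(k\pi^{-c/d}\otimes W_0)^{\mu_d}$ is a subquotient of $H^1(K,W_0)$.

By induction, we have a surjection onto $(W/W_0)\rtimes\Gamma$. It lifts to $W\rtimes\Gamma$ because $H^2(K,W_0)=0$, and the lifts form a torsor under the infinite group of cocycles with values in $W_0$. The image of a non-surjective lift meets $W_0$ trivially, so such a lift factors through the finite group $(W/W_0)\rtimes\Gamma$. Hence all but finitely many lifts are surjective.
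\end{proof}

\begin{prop}\label{Prop:PotOrd}
If $B$ is ordinary or zero and $A$ is not semi-stable, then there is a torsor $Y$ with $M(Y)=K$ and $\TT(Y)\ne0$.
\end{prop}
\begin{proof}
Let $V$ be the $p$-power torsion of $Q$. By \eqref{Eq:Q} and \eqref{Eq:Tame}, we have $V\simeq(\QQ_p/\ZZ_p)^g$, and $G_K$ acts on $V$ through $\Gamma$. This action is non-trivial. Otherwise $\Gamma$ would act trivially on $X_\ast(T)$ and on the Zariski dense subgroup $B(k)[p^\infty]$ of $B$, hence on $\mathcal A_k$. Then $G_K$ would act unipotently on the $\ell$-adic Tate module of $A$ for $\ell\neq p$ by \eqref{Eq:Q}, and $A$ would be semi-stable by Grothendieck's criterion (\cite{SGA7}, Expos\'e~IX).

For $n\ge1$, put
\[
W=\sum_{\gamma\in\Gamma}\big((\gamma-1)V\big)[p^n].
\]
This is a finite $\Gamma$-module, and it has exponent $p^n$ because the groups $(\gamma-1)V$ are divisible and not all zero. Lemma~\ref{Lem:Embedding} gives a surjection $G_K\to W\rtimes\Gamma$, $\sigma\mapsto(w_\sigma,\sigma|_{K_0})$. Let $K'$ be the field that it cuts out.

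As $U(\bar K)$ is $p$-divisible, $A[p^n]/C_n$ has the group of points $V[p^n]$. It is \'etale, since both have order $p^{ng}$. The group $C_n$ is of multiplicative type, hence the kernel of an isogeny of tori, so its second flat cohomology group vanishes. Therefore the cocycle $(w_\sigma)$ lifts to a torsor under $A[p^n]$. Let $Y$ be the induced torsor under $A$. Then $\Theta$ is the set $Q$ with the action $x\mapsto\sigma(x)+w_\sigma$.

If $\sigma$ maps to a pair $(w,\gamma)$ with $w\in(\gamma-1)V$, then it has a fixed point in $\Theta$. These pairs generate $W\rtimes\Gamma$, so the stabilizers of the points of $\Theta$ generate $G_K$. By Lemma~\ref{Lem:Fixed}, we have $M(Y)=K$.

If $\sigma\in G_{K_0}$ has a fixed point, then $w_\sigma=0$ by \eqref{Eq:Tame}. So for every separable splitting field $L$, the field $LK_0$ contains $K'$, and hence a cyclic extension $K''/K_0$ of degree $p^n$. By the Hasse--Arf theorem, the faithful characters of $\Gal(K''/K_0)$ have conductor greater than $n$. The conductor-discriminant formula gives
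\[
v(\mathfrak D_{L/K})\ge v(\mathfrak D_{LK_0/K_0})\ge v(\mathfrak D_{K''/K_0})\ge\frac{(1-1/p)\,n}{[K_0:K]}.
\]
So for large $n$ there is no small splitting field, and Lemma~\ref{Lem:Small} applies.
\end{proof}

\subsection{The case of non-ordinary reduction}

In the remaining case, we use duality. Let $J$ be the dual abelian variety of $A$, with N\'eron model $\mathcal J$ over $R$. The Greenberg functor turns $J(K)=\mathcal J(R)$ into a pro-algebraic group $\JJ$ over $k$ in the sense of \cite{SePro}. For $i\ge1$, the kernel $\JJ^i$ of reduction modulo $\mm^i$ is connected, pro-unipotent and of codimension $ig$. \emph{Shafarevich duality} is an isomorphism
\[
H^1(K,A)\simeq\Hom_{\mathrm{cont}}(\pi_1(\JJ),\QQ/\ZZ),
\]
functorial in $A$. It is due to B\'egueri \cite{Beg}, Bester \cite{Bes} and Bertapelle \cite{Ber}; see \cite{Suz} for a uniform treatment. Recall from \cite{SePro} that $\pi_1$ is left exact, that a short exact sequence gives a six-term exact sequence of the profinite groups $\pi_1$ and $\pi_0$, and that $\pi_1(\mathbb G_a)$ is infinite.

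\begin{lem}\label{Lem:Conductor}
A class in $H^1(K,A)$ with a small splitting field vanishes on $\pi_1(\JJ^3)$.
\end{lem}
\begin{proof}
Let $L$ be such a field. The class is killed by $A\to\Res_{L/K}A_L$, whose dual is the norm $N\colon\Res_{L/K}J_L\to J$. So it vanishes on the image of $\pi_1(N)$.

As $L$ is small, $\Tr(R_L)=\mm^t$ with $t\le1$. Let $\mathbf P^i$ be the $i$-th congruence subgroup of $\Res_{R_L/R}(\mathcal J_{R_L})$, that is, the group of points of the formal group of $\mathcal J$ with coordinates in $\pi^iR_L$. For such a point, $N(z)\equiv\Tr(z)$ modulo $\pi^{2i}$. If $i\ge2$, then $2i\ge i+t+1$. So $N$ maps $\mathbf P^i$ to $\JJ^{i+t}$, and on the graded pieces it induces the $k$-linear surjection
\[
\Tr\colon(\pi^iR_L/\pi^{i+1}R_L)^g\longrightarrow(\mm^{i+t}/\mm^{i+t+1})^g.
\]
Thus $\mathbf P^2\to\JJ^{2+t}$ is surjective with connected kernel, hence surjective on $\pi_1$. So the image of $\pi_1(N)$ contains $\pi_1(\JJ^3)$.
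\end{proof}

\begin{prop}\label{Prop:NonOrd}
If $B$ is non-zero and not ordinary, then there is a torsor $Y$ with $M(Y)=K$ and $\TT(Y)\neq0$.
\end{prop}
\begin{proof}
Put $A_n=A/C_n$, and let $\psi_n\colon J_n\to J$ be the dual of $A\to A_n$. If a torsor $Y$ becomes trivial in $H^1(K,A_n)$, then $Y/C_n$ has a rational point. As $C_n(\bar K)\subset U(\bar K)$, this gives a fixed point in $\Theta$, so $M(Y)=K$ by Lemma~\ref{Lem:Fixed}. By Lemma~\ref{Lem:Small}, it suffices to find such a torsor without small splitting field. Suppose that there is none. Then Lemma~\ref{Lem:Conductor} and duality show that
\begin{equation}\label{Eq:Pi1}
\pi_1(\JJ^3)\subset\operatorname{im}\big(\pi_1(\JJ_n)\to\pi_1(\JJ)\big)\qquad\text{for all }n.
\end{equation}

We estimate the image of $\psi_n$. Over $R_0$, the abelian part of the reduction of $A_j$ is $B_j=B/B[p^j]^0$, and that of $J_j$ is the dual of $B_j$, functorially (\cite{SGA7}, Expos\'e~IX, \S5). The kernel of $B_j\to B_{j+1}$ is isomorphic to $B[p]^0$, which is not of multiplicative type. So the dual isogeny is not \'etale. Hence the determinant of $J_{j+1}\to J_j$ on the Lie algebras of the N\'eron models over $R_0$ is not a unit, and that of $\psi_n$ has valuation at least $n/[K_0:K]$, possibly infinite. Let $\kappa$ be the valuation of the determinant of the natural map from $\Lie(\mathcal J)\otimes R_0$ to the Lie algebra of the N\'eron model of $J_{K_0}$. These natural maps commute with $\psi_n$, so over $R$ we get
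\[
v\big(\det(\Lie\mathcal J_n\to\Lie\mathcal J)\big)\ge n/[K_0:K]-\kappa.
\]
We may thus fix $n$ and $i\ge2$ such that the cokernel of $\Lie\mathcal J_n\to\Lie\mathcal J\otimes R/\mm^i$ has length greater than $3g$.

Then the image of $\JJ_n^i$ in $\JJ^i/\JJ^{2i}=\Lie\mathcal J\otimes\mm^i/\mm^{2i}$ has dimension less than $ig-3g$, while $\JJ_n/\JJ_n^i$ has dimension $ig$. So the cokernel $\mathbf C$ of $\JJ_n\to\JJ/\JJ^{2i}$ has dimension greater than $3g$. The image $\mathbf D$ of $\JJ^3$ in $\mathbf C$ is therefore unipotent of positive dimension, and $\pi_1(\mathbf D)$ is an infinite subgroup of $\pi_1(\mathbf C)$. The kernel of $\JJ^3\to\mathbf D$ contains $\JJ^{2i}$ and so has finitely many components. Hence the image of $\pi_1(\JJ^3)$ has finite index in $\pi_1(\mathbf D)$. But by \eqref{Eq:Pi1}, this image is zero, a contradiction.
\end{proof}

Propositions~\ref{Prop:PotOrd} and~\ref{Prop:NonOrd} cover all cases in which (i) fails. Their torsors violate (iii), which completes the proof of Theorem~\ref{Thm:Range}.

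\section{Computing the partition in terms of the closed fiber}

Let $X$ be a regular fibration and $\lambda$ be the partition with $\Sigma(P(X))=\Sigma_\lambda$. By Theorem~\ref{Thm:Split}, it depends only on $X_K$. Write $X_k=mD$, where $m$ is the greatest common divisor of the multiplicities. This number is the index of $X_K$ by \cite{GLL}, Section~8. The normal bundles used for elliptic fibrations in \cite{KU} and \cite{BT} determine $\lambda$, and hence all elementary divisors of $\TT(X)$, in any dimension.

\begin{prop}
Let $j\ge1$ with $p^j\mid m$. Then $\lambda_j$ is the number of positive integers $c$ prime to $p$ such that $\OO_X(nD)|_{nD}$ is trivial for $n=cm/p^j$.
\end{prop}
\begin{proof}
A local equation $s$ of $D$ has valuation $1/m$ at every $\bar R$-point. So a generator of $\OO_X(nD)/\OO_X\subset\OO_X\otimes K/R$ gives an element of $P(X)$ of pole order $n/m$. Conversely, if the $h_i$ approximate such an element, then $h_is^n$ takes unit values on $\bar R$-points. As in the proof of Proposition~\ref{Prop:Embed}, it is regular and invertible along the closed fiber. So the $h_i$ glue to a generator of $\OO_X(nD)/\OO_X$.
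\end{proof}

\begin{ex}
Let $R=k[[t]]$ and $R_1=k[[s]]$ with $s^p=t$, and let $c>0$ be prime to $p$. The derivation $\partial=s^{c+1}\,d/ds$ satisfies $\partial^p=0$ and defines an action of $\alpha_p$ on $R_1$. Let $\alpha_p$ act on a supersingular elliptic curve $E$ over $k$ by translations. The diagonal action on $E\otimes R_1$ is free, and the quotient $X$ is an elliptic fibration of the kind studied in \cite{KU}. It is split by a purely inseparable extension, so $M=K$.

By flat descent, $P(X)$ is the kernel of $\partial$ on $k((s))/R_1$. This kernel is spanned by the $s^{-n}$ with $p\mid n$ or $n\le c$. Writing $c=dp+b$ with $0<b<p$, we get $\lambda=(c-d)$ and
\[
\TT(X)\simeq(R/\mm^{d+1})^{\oplus b}\oplus(R/\mm^{d})^{\oplus p-1-b}.
\]
This is $H^1(G,R')$ for an Artin--Schreier extension with break $c$, although no non-trivial extension of $K$ induces an \'etale covering of $X$.
\end{ex}

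\end{document}
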